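\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\mP{\mathbb{P}}
\def\mE{\mathbb{E}}
\def\mR{\mathbb{R}}
\def\ii{\mathrm{i}}

\begin{document}
\title{Mixing rates of directed cycles with added connection:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Markov chain that drifts along a cycle of $n$ nodes and
jumps uniformly between $k$ randomly placed hubs. Gerencs\'er and Hendrickx
showed that for polynomially related $n$ and $k$ its mixing rate exceeds
$k/(n\log^\gamma k)$ with high probability, for any $\gamma>4$. We give a
short proof, using one moment estimate and Cauchy's integral formula. It also
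removes the logarithmic factor, which gives the correct order $k/n$.
\end{abstract}

\section{Introduction}

We are concerned with the speed at which a Markov chain forgets its starting
point, and with how much a small change of the chain can raise it. This speed
governs the cost of sampling and of distributed averaging algorithms; see
\cite{LPW} for background.

Several kinds of change are known to help. One can optimize the transition
probabilities among reversible chains \cite{BDX}, give up reversibility
\cite{DHN}, or add random edges \cite{AL}. Gerencs\'er and Hendrickx
\cite{GH} combined the last two. Their chain moves deterministically along a
cycle of $n$ nodes, except at $k$ random hubs, from which it jumps to a
uniformly chosen hub. For polynomially related $n$ and $k$ they proved that
the mixing rate exceeds $k/(n\log^\gamma k)$ asymptotically almost surely
(a.a.s.) for every $\gamma>4$, whereas the reversible version has rate
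$O(k^2/n^2)$. In \cite{GH2} they allowed sparse connections between the
hubs, at the price of an exponent above $7$, and reported experiments
suggesting that the logarithms are unnecessary. Cycles with a bounded number
of added edges are studied in \cite{G}, \cite{FG}.

The proof in \cite{GH} excludes the roots of a random polynomial from a thin
ring. It truncates the distances between hubs and cuts the ring into three
regions. The hardest region needs an estimate for the distribution of angles
modulo $2\pi$, a grid of test points, a grouping of the terms and a Chernoff
bound. The proof in \cite{GH2} also truncates, and also treats small and
large angles separately.

In this paper we handle the whole ring at once, with no truncation and no
grid. We subtract from the polynomial a correction that vanishes at all the
roots in question and turns it into a sum of $k$ independent terms of
\emph{mean zero}. This sum is typically of order $\sqrt k$, but at a root it
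equals $k$. We recover the theorems of \cite{GH}, including their
superpolynomial probability bound, for every $\gamma>0$, and we obtain a
mixing rate of $\Omega(k/n)$ with no logarithmic loss.

The models, the reduction to a polynomial and the passage between the models
by conditioning are due to \cite{GH}; we reprove what we need. The other
tools are also known. The correction is the usual compensator of a geometric
waiting time, and dividing out the root at $1$ is routine in renewal theory,
see for instance \cite{B}. The moment estimate is the classical counting
proof of a Marcinkiewicz--Zygmund type bound. Controlling a random analytic
function through its pointwise moments is a standard device
\cite[Lemma 2.6]{S}, used in \cite{BCG} to locate eigenvalues of random
matrices. Our contribution is to observe that, after the centering, these
tools suffice.

Section \ref{sec:models} recalls the models. Section \ref{sec:poly} proves
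the main result for independent arcs, and Section \ref{sec:cycle} carries it
over to the cycle. Section \ref{sec:tight}, which is not needed for these
proofs, shows that the order $k/n$ is best possible. Section \ref{sec:concl}
concludes.

\section{Graph models and their Markov chains}
\label{sec:models}

The following definitions are those of \cite{GH}. Throughout, $k\ge2$.

\begin{definition}
Take $k$ disjoint directed paths, called \emph{arcs}. The $i$th arc has
$L_i\ge1$ nodes and runs from $a_i$ to $b_i$, where $a_i=b_i$ if $L_i=1$.
Add the edges $(b_i,a_j)$ for all $i,j$. The \emph{pure drift Markov chain}
moves from $b_i$ to each $a_j$ with probability $1/k$, and from any other
node $v$ to its successor $v^+$ on the arc.
\end{definition}

\begin{definition}
The \emph{mixing rate} $\lambda$ is the minimum of $1-|\mu|$ over the
eigenvalues $\mu\ne1$ of the transition matrix $P$.
\end{definition}

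Thus $\lambda$ is a symmetric function of $L_1,\dots,L_k$. These sizes are
randomized in two ways. The first is the model of interest, and the second is
an auxiliary one.

\begin{definition}
For $n>k$, the arcs of $B_n(k)$ are obtained by deleting a uniformly random
set of $k$ edges from a directed cycle on $n$ nodes.
\end{definition}

\begin{definition}
For real $L>1$ put $p=1/L$. In $B(L,k)$ the sizes $L_1,\dots,L_k$ are
independent, with $\mP(L_i=j)=p(1-p)^{j-1}$ for $j\ge1$.
\end{definition}

\section{Centered random polynomials for pure drift chains}
\label{sec:poly}

We begin with the description of the spectrum from \cite{GH}. Let
\[
q(z)=\sum_{i=1}^k z^{-L_i}.
\]

\begin{proposition}
\label{prp:roots}
A complex number $\mu\ne0$ is an eigenvalue of $P$ exactly when $q(\mu)=k$.
\end{proposition}

\begin{proof}
The equation $xP=\mu x$ says that $\mu x_{v^+}=x_v$ along the arcs and that
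$\mu x_{a_j}=\frac1k\sum_i x_{b_i}$ for all $j$. Equivalently, $x$ takes the
values $h,h\mu^{-1},\dots,h\mu^{1-L_i}$ along the $i$th arc, where $h$ does
not depend on $i$ and satisfies $h=h\,q(\mu)/k$. A nonzero solution exists
exactly when $q(\mu)=k$.
\end{proof}

So we have to keep the solutions $z\ne1$ of $q(z)=k$ away from the unit
circle. This is done by the main estimate, which holds for all $k$ and $L$.

\begin{theorem}
\label{thm:main}
Let $m\ge1$ be an integer and $C_m=16m(5m^2)^{2m}$. In $B(L,k)$,
\[
\mP\Big(\exists z\ne1:\ |z|\ge1-\frac1{8mL},\ q(z)=k\Big)\le C_m L\,k^{-m}.
\]
\end{theorem}

The obstacle is the trivial solution $z=1$. Near it both $q-k$ and its mean
are small, so it is not enough to know that $q$ is close to its mean. We get
around this by working with the polynomial
\[
F(w)=\sum_{i=1}^k X_i(w),\qquad
X_i(w)=w^{L_i}-p\,(w+w^2+\dots+w^{L_i}).
\]
The first lemma shows that a nontrivial solution makes $F$ large somewhere.
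The second shows that $F$ is typically small at each point of a surrounding
circle. Cauchy's formula then links the two.

\begin{lemma}
\label{lm:large}
If $z\ne0,1$ and $q(z)=k$, then $F(1/z)=k$.
\end{lemma}

\begin{proof}
Summing the geometric progressions gives
$F(1/z)=q(z)-p\,\dfrac{q(z)-k}{1-z}$.
\end{proof}

From now on let $\varepsilon=p/(8m)$ and $r=1/(1-2\varepsilon)$.

\begin{lemma}
\label{lm:small}
If $|w|=r$, then $\mE|F(w)|^{2m}\le 2(5m^2)^{2m}k^m$.
\end{lemma}

\begin{proof}
The variables $X_i=X_i(w)$ are independent and identically distributed. The
geometric law satisfies $\mP(L_i=j)=p\,\mP(L_i\ge j)$, so
\[
\mE X_i=\sum_{j\ge1}\mP(L_i=j)\,w^j-p\sum_{j\ge1}\mP(L_i\ge j)\,w^j=0,
\]
both series converging absolutely because $(1-p)r<1$. Next,
\[
|X_i|\le r^{L_i}\Big(1+\frac{p}{1-1/r}\Big)=(1+4m)\,r^{L_i}\le 5m\,r^{L_i},
\]
and $r^{-2m}\ge1-4m\varepsilon=1-p/2$ by Bernoulli's inequality. Hence
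\begin{equation}
\label{eq:one}
\mE|X_i|^{2m}\le(5m)^{2m}\sum_{j\ge1}\frac{p(1-p)^{j-1}}{(1-p/2)^{j}}
=2(5m)^{2m}.
\end{equation}
Now expand
\[
\mE|F(w)|^{2m}=\sum_{i_1,\dots,i_{2m}}
\mE\big[X_{i_1}\cdots X_{i_m}
\overline{X_{i_{m+1}}\cdots X_{i_{2m}}}\,\big].
\]
A term vanishes if some index occurs in it exactly once. Every other term
involves at most $m$ distinct indices, so there are at most $k^m m^{2m}$ of
them: choose a list of $m$ indices, then an entry of the list for each of the
$2m$ positions. By H\"older's inequality and \eqref{eq:one}, each term has
modulus at most $2(5m)^{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $q(z)=k$ for some $z\ne1$ with $|z|\ge1-\varepsilon$, and put
$u=1/z$. Then $|u|/r\le(1-2\varepsilon)/(1-\varepsilon)\le1-\varepsilon$.
Lemma \ref{lm:large} and Cauchy's formula for the polynomial $F^{2m}$ on the
circle of radius $r$ give
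\[
k^{2m}=|F(u)|^{2m}
=\left|\frac1{2\pi}\int_0^{2\pi}
\frac{F(re^{\ii t})^{2m}}{1-u/(re^{\ii t})}\,dt\right|
\le\frac1{2\pi\varepsilon}\int_0^{2\pi}|F(re^{\ii t})|^{2m}\,dt.
\]
The random variable on the right does not depend on $z$. By Lemma
\ref{lm:small} its mean is at most
$2(5m^2)^{2m}k^m/\varepsilon=C_mLk^m$. By Markov's inequality, it reaches
$k^{2m}$ with probability at most $C_mLk^{-m}$.
\end{proof}

By Proposition \ref{prp:roots}, Theorem \ref{thm:main} implies that in
$B(L,k)$
\begin{equation}
\label{eq:rate}
\mP\Big(\lambda\le\frac1{8mL}\Big)\le C_mL\,k^{-m}.
\end{equation}
It only remains to choose $m$. The next statement contains Theorems 6 and 12
of \cite{GH} (in the arXiv numbering), which assume $\gamma>4$ and that
$\log L/\log k$ stays between two positive constants.

\begin{theorem}
\label{thm:arcs}
Fix $\rho,\gamma,c,d>0$, let $k\to\infty$ with $1<L\le k^\rho$, and put
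\[
R_\gamma=\Big\{z\ne1:\ 1-\frac1{L\log^\gamma k}\le|z|\le1\Big\}.
\]
Then in $B(L,k)$
\[
\mP\big(\exists z\in R_\gamma:\ q(z)=k\big)=O(k^{-c}L^{-d}).
\]
Moreover, for any fixed integer $m>\rho$ we have a.a.s.\
$\lambda>1/(8mL)$, and in particular $\lambda>1/(L\log^\gamma k)$.
\end{theorem}

\begin{proof}
For the first claim fix an integer $m\ge c+(d+1)\rho$, so that
$Lk^{-m}\le k^{-c}L^{-d}$. Once $\log^\gamma k\ge8m$, the region in Theorem
\ref{thm:main} contains $R_\gamma$. The second claim follows from
\eqref{eq:rate}, whose right side tends to $0$ when $m>\rho$.
\end{proof}

\section{Mixing rates for the cycle model $B_n(k)$}
\label{sec:cycle}

As in \cite{GH}, we view $B_n(k)$ as $B(n/k,k)$ conditioned to have $n$
nodes. The conditioning costs only a polynomial factor.

\begin{lemma}
\label{lm:transfer}
For every $S\subset\mR$, the probability that $\lambda\in S$ in $B_n(k)$ is
at most $n^2$ times the probability that $\lambda\in S$ in $B(n/k,k)$.
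\end{lemma}

\begin{proof}
Generate $B_n(k)$ by deleting one uniform edge and then a uniform set of
$k-1$ of the others. Read from the first deleted edge onwards, the arc sizes
are uniform among the $\binom{n-1}{k-1}$ sequences of $k$ positive integers
with sum $n$. In $B(n/k,k)$ each of these sequences has probability
$p^k(1-p)^{n-k}$, where $p=k/n$. The ratio of the second probability to the
first is
\[
\binom{n-1}{k-1}p^k(1-p)^{n-k}
=\frac kn\binom nk p^k(1-p)^{n-k}\ge\frac{k}{n(n+1)}\ge\frac1{n^2},
\]
because $k=np$ is the most likely of the $n+1$ values of a binomial variable
with parameters $n$ and $p$. Now sum over the sequences for which
$\lambda\in S$.
\end{proof}

This gives the result for the cycle. It contains Theorem 16 of \cite{GH},
which assumes $\gamma>4$ and that $\log n/\log k$ stays between two constants
greater than $1$.

\begin{theorem}
\label{thm:cycle}
Fix $\rho>1$ and an integer $m>3\rho$, and let $k\to\infty$ with
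$k<n\le k^\rho$. Then in $B_n(k)$ we have a.a.s.
\[
\lambda>\frac{k}{8mn}.
\]
In particular, for every $\gamma>0$ we have a.a.s.\
$\lambda>k/(n\log^\gamma k)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lm:transfer} and \eqref{eq:rate} with $L=n/k$, the displayed
bound fails with probability at most $C_mn^3k^{-m}\le C_mk^{3\rho-m}$, which
tends to $0$.
\end{proof}

\section{Tightness}
\label{sec:tight}

In \cite{GH} the quality of the lower bound is examined by simulation. With
the logarithms gone, it can be matched by an upper bound that comes from the
product of the roots.

\begin{proposition}
\label{prp:upper}
Fix $0<a<1$ and $\rho>1$. If $k,L\to\infty$, then a.a.s.\
$\lambda\le1/(aL)$ in $B(L,k)$. If $k\to\infty$ and $n/k\to\infty$ with
$n\le k^\rho$, then a.a.s.\ $\lambda\le k/(an)$ in $B_n(k)$.
\end{proposition}

\begin{proof}
Let $D=\max_iL_i$ and $t=\lceil aL\log k\rceil$. In $B(L,k)$,
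\[
\mP(D\le t)=\big(1-(1-p)^t\big)^k\le\exp\big(-k(1-p)^t\big)
=\exp\big(-k^{1-a+o(1)}\big).
\]
Suppose that $D>t$. The polynomial $\sum_iw^{L_i}-k$ has degree $D$, leading
coefficient at least $1$, constant term $-k$, and a simple root at $1$. Its
other $D-1\ge t$ roots are therefore nonzero, and the product of their moduli
is at most $k$. One of them has modulus at most $k^{1/t}$, and its reciprocal
is an eigenvalue by Proposition \ref{prp:roots}. Thus
\[
\lambda\le1-k^{-1/t}\le\frac{\log k}{t}\le\frac1{aL}.
\]
The bound on $\mP(D\le t)$ still tends to $0$ after multiplication by
$n^2\le k^{2\rho}$, so Lemma \ref{lm:transfer} gives the claim for $B_n(k)$.
\end{proof}

\section{Conclusions}
\label{sec:concl}

By Theorems \ref{thm:arcs} and \ref{thm:cycle} and Proposition
\ref{prp:upper}, throughout the parameter range of \cite{GH} the mixing rate
is a.a.s.\ $\Theta(1/L)$ for $B(L,k)$ and $\Theta(k/n)$ for $B_n(k)$. All the
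cancellation needed for the lower bound comes from the identity
$\mP(L_i=j)=p\,\mP(L_i\ge j)$. We have not tried to optimize the constants.

The argument relies on all hubs being connected to each other, since this is
what reduces the spectrum to one scalar equation. It does not cover the
sparse interconnections of \cite{GH2}, and it would be interesting to know
whether a matrix version of the centering removes the logarithms there as
well.

\begin{thebibliography}{99}

\bibitem{AL} L. Addario-Berry and T. Lei,
\emph{The mixing time of the Newman--Watts small world},
in Proc. 23rd ACM-SIAM Symposium on Discrete Algorithms, 2012,
pp.~1661--1668.

\bibitem{B} P. H. Baxendale,
\emph{Renewal theory and computable convergence rates for geometrically
ergodic Markov chains}, Ann. Appl. Probab., 15 (2005), pp.~700--738.

\bibitem{BCG} C. Bordenave, D. Chafa\"i and D. Garc\'ia-Zelada,
\emph{Convergence of the spectral radius of a random matrix through its
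characteristic polynomial}, Probab. Theory Related Fields, 182 (2022),
pp.~1163--1181.

\bibitem{BDX} S. Boyd, P. Diaconis and L. Xiao,
\emph{Fastest mixing Markov chain on a graph},
SIAM Rev., 46 (2004), pp.~667--689.

\bibitem{DHN} P. Diaconis, S. Holmes and R. M. Neal,
\emph{Analysis of a nonreversible Markov chain sampler},
Ann. Appl. Probab., 10 (2000), pp.~726--752.

\bibitem{FG} S. Feng and B. Gerencs\'er,
\emph{Mixing on the cycle with constant size perturbation},
arXiv:2411.07125.

\bibitem{G} B. Gerencs\'er,
\emph{Analysis of a non-reversible Markov chain speedup by a single edge},
arXiv:1905.03223.

\bibitem{GH} B. Gerencs\'er and J. M. Hendrickx,
\emph{Improved mixing rates of directed cycles by added connection},
J. Theoret. Probab., 32 (2019), pp.~684--701; arXiv:1509.01431.

\bibitem{GH2} B. Gerencs\'er and J. M. Hendrickx,
\emph{Improved mixing rates of directed cycles with additional sparse
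interconnections}, arXiv:2307.09949.

\bibitem{LPW} D. A. Levin, Y. Peres and E. L. Wilmer,
\emph{Markov Chains and Mixing Times}, American Mathematical Society, 2009.

\bibitem{S} T. Shirai,
\emph{Limit theorems for random analytic functions and their zeros},
RIMS K\^oky\^uroku Bessatsu, B34 (2012), pp.~335--359.

\end{thebibliography}

\end{document}
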